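\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{innercthm}{Theorem}
\newenvironment{cthm}[1]
  {\renewcommand\theinnercthm{#1}\innercthm}{\endinnercthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\df}{\operatorname{def}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Transcendence of extreme points of self-similar sets]
{Transcendence of extreme points of self-similar sets: Rauzy fractals and Hofstadter's function}
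\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider graph-directed self-similar sets in the plane with algebraic digits and a common algebraic ratio that rotates by an irrational angle. We prove that, unless some piece is a single point, all extreme points of their convex hulls are transcendental and no supporting line is algebraic. No Pisot or separation condition is assumed. It follows that one can decide whether such a set meets a given algebraic half-plane. We also deduce that the optimal discrepancy bounds of a cubic Pisot substitution with non-real eigenvalues are transcendental, as are those of Hofstadter's function $H$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Many optimal constants in numeration and symbolic dynamics are maxima of a linear form on a fractal. The connection goes back to Rauzy \cite{Ra}, who showed that the deviations of the letter counts of the Tribonacci word from their means are dense in a compact self-similar subset of the plane. The best bounds for these deviations are given by supporting lines of that set. The convex hull of a self-affine set need not be a polytope \cite{StW}, and the standard methods for computing it exactly apply only when it is one (see the discussion in \cite{FOPSW}).
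\smallbreak

Let $\G$ be a finite directed graph with vertex set $V$. Loops and multiple edges are allowed, and every vertex has an outgoing edge. Each edge $e$ carries a \emph{digit} $d_e\in\C$. Fix a \emph{ratio}
\[
\beta=|\beta|\exp(2\pi i\theta),\qquad 0<|\beta|<1,\qquad \theta\notin\Q .
\]
The \emph{value} of a finite or infinite path $\omega=e_0e_1\ldots$ is $z(\omega)=\sum_n\beta^nd_{e_n}$. For $a\in V$ let
\[
F_a=\{z(\omega):\ \omega\text{ is an infinite path starting at }a\}.
\]
These compact sets are the \emph{graph-directed self-similar sets} of the system: $F_a$ is the union of the sets $d_e+\beta F_c$ over the edges $e$ from $a$ to a vertex $c$. We call the system \emph{algebraic} if $\beta$ and the digits are algebraic numbers. For algebraic $\tau\ne0$ we are interested in the number
\begin{equation}\label{eq:max}
\max\{\Re(\tau z):z\in F_a\}.
\end{equation}
It is easy to approximate. The problem is to know whether it is algebraic, and whether it can be compared exactly with a given algebraic number.
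\smallbreak

Earlier work concerns the case where the digits can be chosen independently of each other. For one vertex and digits $\pm1$, the number \eqref{eq:max} is $\sum_n|\Re(\tau\beta^n)|$. Fijalkow, Ouaknine, Pouly, Sousa-Pinto and Worrell \cite{FOPSW} met a series of this kind in control theory and asked about its arithmetic nature. Luca, Ouaknine and Worrell \cite{LOW} proved that it is transcendental, and transcendence for all algebraic $\tau\neq0$ and $\beta$ is Theorem 3 of Shirmohammadi and Worrell \cite{ShW}. Bell, Diller and Jonsson \cite{BDJ}, and the same authors with Krieger \cite{BDJK}, proved the transcendence of closely related sums of maxima in their work on dynamical degrees. In all these cases the best $n$-th digit is a step function of $n\theta$ modulo $1$. Long stretches of the digit sequence then agree with a shifted copy except at a bounded number of places, and the Subspace Theorem applies. General criteria based on exact or approximate repetitions can be found in \cite{AB,Ng}.
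\smallbreak

For a general graph the choice of a digit restricts the later choices, so the maximum cannot be taken term by term. Cobo, Guti\'errez-Romo and Maass \cite{CGM1} studied the maximizing paths for fractals associated with substitutions and showed that they are never eventually periodic. They described these paths further in \cite{CGM2}, assuming that each extreme point is the value of only one path. To our knowledge, the nature of \eqref{eq:max} was unknown even for planar Rauzy fractals in general. We settle this problem for all algebraic systems.

\begin{cthm}{A}\label{thm:A}
Assume that the system is algebraic and that none of the sets $F_c$, $c\in V$, is a single point. Then, for every $a\in V$:
\begin{enumerate}[label=(\roman*)]
\item the number $\max\{\Re(\tau z):z\in F_a\}$ is transcendental for every algebraic $\tau\neq0$;
\item every extreme point of the convex hull of $F_a$ is transcendental.
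\end{enumerate}
\end{cthm}

The pieces may overlap, and there is no condition on the conjugates of $\beta$ or on the continued fraction of $\theta$. The theorem also covers similarities $z\mapsto d_e+\zeta_e\beta^{n_e}z$, where $n_e\ge1$ and $\zeta_e$ is a root of unity. Indeed, one adds a vertex for each of the finitely many rotated copies $\zeta F_a$ and subdivides the edges. We do not treat systems with unrelated ratios or sets in higher-dimensional spaces.
\smallbreak

Dube \cite{Du} proved that it is undecidable whether the attractor of a rational affine iterated function system meets a given segment. For our sets and for half-planes we obtain the opposite answer. Here single points are allowed among the $F_c$.

\begin{cthm}{B}\label{thm:B}
There is an algorithm which, given an algebraic system, a vertex $a$, an algebraic $\tau\ne0$ and a real algebraic $y$, decides whether \eqref{eq:max} is smaller than, equal to or larger than $y$.
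\end{cthm}

Our last result concerns substitutions. Let $u=u_0u_1\ldots$ be a fixed point of a primitive substitution, and let $f_b$ be the frequency of the letter $b$. The \emph{discrepancy} of $b$ is
\[
\Delta_b(N)=\#\{0\le n<N:u_n=b\}-Nf_b .
\]
Its order of growth was studied by Adamczewski \cite{Ad}. A related example is Hofstadter's function, defined by $H(0)=0$ and $H(n)=n-H(H(H(n-1)))$. Let $\alpha$ be the real root of $X^3+X-1$. The difference $H(n)-\alpha n$ is bounded, and Letouzey \cite{Le} obtained precise numerical estimates for its extreme values.

\begin{cthm}{C}\label{thm:C}
Let $u$ be a fixed point of a primitive substitution on three letters. Assume that the characteristic polynomial of its matrix is irreducible over $\Q$ and has a non-real root of modulus less than one. Then $\sup_N\Delta_b(N)$ and $\inf_N\Delta_b(N)$ are transcendental for every letter $b$. In particular, $\sup_n(H(n)-\alpha n)$ and $\inf_n(H(n)-\alpha n)$ are transcendental.
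\end{cthm}

Section \ref{sec:strategy} explains the plan of the proof, and Section \ref{sec:background} collects the facts that it uses. The maximizing paths are described in Section \ref{sec:paths}. Section \ref{sec:relations} contains the arithmetic part of the argument. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:main}, and Theorem \ref{thm:C} in Section \ref{sec:example}.

\section{Strategy}\label{sec:strategy}

We will show that if \eqref{eq:max} is algebraic, then it is attained by an eventually periodic path. Since $\theta$ is irrational, this forces some $F_c$ to be a point.

The first step is to find a maximizing path with a finite description. Comparing two edges involves the unknown support functions of their endpoints, and these could cross infinitely often. We avoid this by following several maximizing paths at once. Once they have merged as much as possible, they are only permuted. The unknown support functions then contribute a fixed amount to the total value of the paths, and what remains is a finite optimization problem. The resulting path is read from the rotation by $\theta$ together with a finite memory.

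The memory may change along a long stretch when the path is shifted, so the repetitions used in \cite{BDJ,BDJK,LOW,ShW} need not be present. Instead we cut the path into a bounded number of kinds of blocks, of two comparable large lengths $q$ and $q'$. Up to a very small error, its value becomes a linear form in fixed power series evaluated at $(\beta^q,\beta^{q'})$. The coefficients of this form are algebraic numbers of height $O(q)$. The second step shows, by Mahler's method, that such a form can be very small only because of linear relations between the series themselves.

The last step shows that all these relations also hold for an eventually periodic sequence of blocks. This sequence gives the required path.

\section{Background and Preliminaries}\label{sec:background}

\subsection{Support functions and optimal paths}
Let $\T=\R/\Z$. For $x\in\T$ and $z\in\C$ put $\langle x,z\rangle=\Re(\exp(2\pi ix)z)$, so that $\langle x,\beta^nz\rangle=|\beta|^n\langle x+n\theta,z\rangle$. The \emph{support function}
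\[
h_a(x)=\max\{\langle x,z\rangle:z\in F_a\}
\]
is continuous on $\T$. If $w$ is a path of length $|w|=n$ from $a$ to $c$, then $z(w)+\beta^nF_c\subseteq F_a$. Hence the \emph{defect}
\[
\df(w,x)=h_a(x)-\langle x,z(w)\rangle-|\beta|^nh_c(x+n\theta)
\]
is nonnegative. We say that $w$ is \emph{optimal at $x$} if $\df(w,x)=0$. This is a closed condition on $x$. An infinite path $\omega$ from $a$ is \emph{optimal at $x$} if $\langle x,z(\omega)\rangle=h_a(x)$.

The next two lemmas are the continuation property and the non-periodicity lemma of \cite[Section 5]{CGM1}, stated for an arbitrary graph.

\begin{lem}\label{lem:continuation}
A finite path $ww'$ is optimal at $x$ if and only if $w$ is optimal at $x$ and $w'$ is optimal at $x+|w|\theta$. An infinite path is optimal at $x$ if and only if all its prefixes are. In particular, for each $x$ there are optimal paths of every length from every vertex.
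\end{lem}

\begin{proof}
We have $\df(ww',x)=\df(w,x)+|\beta|^{|w|}\df(w',x+|w|\theta)$, which gives the first statement. It also shows that the defects of the prefixes of an infinite path $\omega$ from $a$ form a nondecreasing sequence. Its limit is $h_a(x)-\langle x,z(\omega)\rangle$.
\end{proof}

\begin{lem}\label{lem:aperiodic}
If an eventually periodic path is optimal at some $x$, then it visits a vertex $c$ such that $F_c$ is a single point.
\end{lem}

\begin{proof}
Write the path as $wvvv\ldots$, where $v$ is a closed path at $c$, and let $p=z(vvv\ldots)$. By Lemma \ref{lem:continuation}, $h_c(x')=\langle x',p\rangle$ whenever $x'=x+(|w|+k|v|)\theta$ with $k\geq0$. These points are dense, so the equality holds on all of $\T$. Thus $F_c=\{p\}$.
\end{proof}

\subsection{Return times of the rotation}\label{sec:returns}
Let $(q_j)$ be the denominators of the convergents of $\theta$, and put $q_j'=q_j+q_{j-1}$. We write $\|\cdot\|$ for the distance to the nearest integer. The integers $q_j$ and $q_j'$ are coprime, $q_j\le q_j'\le2q_j$, and both $\|q_j\theta\|$ and $\|q_j'\theta\|$ tend to zero.

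A \emph{half-open arc} will always include its left endpoint and exclude its right endpoint. For large $j$, the first return time of $x\mapsto x+\theta$ to a half-open arc of length $\|q_{j-1}\theta\|$ equals $q_j$ on one half-open subarc and $q_j'$ on the complementary one \cite{Sl}. The iterates of these two subarcs before their return form a partition of $\T$.

\subsection{Heights and sums of units}
Let $K\subset\C$ be a number field and let $\hgt$ be the absolute logarithmic Weil height. We use Liouville's inequality
\begin{equation}\label{eq:liouville}
\bigl|\log|a|\bigr|\le[K:\Q]\hgt(a)\qquad(a\in K^*).
\end{equation}
For a fixed polynomial $P$ over $K$, of degree at most $n_i$ in its $i$-th variable, one has
\begin{equation}\label{eq:height}
\hgt(P(a_1,\ldots,a_r))\le\textstyle\sum_in_i\hgt(a_i)+O(1).
\end{equation}
In an algebraic system, the value of a path of length $n\geq 1$ has height at most $n\hgt(\beta)+\log n+O(1)$.

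We also need the following consequences of the Subspace Theorem. They are the case of $S$-units in \cite[Theorems 1 and 2]{Ev}.

\begin{thm}[Evertse]\label{thm:evertse}
Let $\Gamma$ be a finitely generated subgroup of $K^*$ and let $n\ge1$.
\begin{enumerate}[label=(\roman*)]
\item Up to a common factor, the equation $\gamma_1+\dots+\gamma_n=0$ has finitely many solutions in $\Gamma^n$ in which no proper nonempty subsum vanishes.
\item For every $\varepsilon>0$ there is $c>0$ such that
\[
|\gamma_1+\dots+\gamma_n|\ge c\,\max_i|\gamma_i|\,\exp\bigl(-\varepsilon\max_i\hgt(\gamma_i)\bigr)
\]
for every $(\gamma_i)\in\Gamma^n$ in which no nonempty subsum vanishes.
\end{enumerate}
\end{thm}

\section{Optimal paths associated with a self-similar set}\label{sec:paths}

In this section the system need not be algebraic. We will use the following observation. Given a vertex $a$, an integer $n$ and a nonempty open arc, some path of length $n$ from $a$ is optimal on a nonempty open subarc. Indeed, the finitely many closed sets on which these paths are optimal cover the arc.

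\subsection{Funnels and assignments}

\begin{defn}
A \emph{funnel} consists of a nonempty open arc $I$, an integer $n\ge0$ and, for each $b\in V$, a path $w_b$ of length $n$ from $b$ that is optimal at every point of $I$. Its \emph{exit set} is the set of terminal vertices of the paths $w_b$.
\end{defn}

Funnels exist, for instance with $n=0$. We fix one, $(I,n_0,(w_b))$, whose exit set $W$ has the least possible cardinality. This is analogous to choosing a word of minimal rank in a finite automaton.

We also fix a half-open arc $J\subset I+n_0\theta$, so short that the first return time $r(x)$ to $J$ exceeds $n_0$ for all $x\in J$. The function $r$ is bounded, and $J$ splits into finitely many half-open arcs on which it is constant.

\begin{defn}
An \emph{assignment} of length $r$ is a family $v=(v_a)_{a\in W}$ of paths of length $r$ such that $v_a$ goes from $a$ to $\pi(a)$, for some permutation $\pi$ of $W$. It is \emph{optimal at $x$} if all its paths are. Its \emph{total} is $Z(v)=\sum_{a\in W}z(v_a)$.
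\end{defn}

\begin{lem}\label{lem:assignment}
For every $x\in J$, some assignment of length $r(x)$ is optimal at $x$.
\end{lem}

\begin{proof}
Let $J_0\subseteq J$ be a half-open arc on which the return time has a constant value $r$. The set of points at which some assignment of length $r$ is optimal is closed. It therefore suffices to find such a point in any nonempty open arc $J'\subset J_0$.

After shrinking $J'$, we can choose for each $a\in W$ a path of length $r-n_0$ from $a$ that is optimal on $J'$. If it ends at $b$, we append $w_b$ to it, and we call the result $v_a$. Since $J'+(r-n_0)\theta\subset I$, the path $v_a$ is optimal on $J'$. It ends at some vertex $\pi(a)\in W$.

Now, for each $b\in V$, follow $w_b$ to its terminal vertex $a\in W$ and then follow $v_a$. These paths are optimal on $J'-n_0\theta\subset I$. They form a funnel with exit set $\pi(W)\subseteq W$. By minimality $\pi(W)=W$, so $(v_a)$ is an assignment.
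\end{proof}

\begin{lem}\label{lem:finite}
There is a finite partition $\mathcal P$ of $J$ into half-open arcs such that, on each arc of $\mathcal P$, the return time is constant and one assignment of that length is optimal at every point.
\end{lem}

\begin{proof}
Let $J_0$ and $r$ be as in the previous proof. For any assignment $v$ of length $r$, the terminal vertices of its paths run through $W$. Therefore,
\[
\sum_{a\in W}\df(v_a,x)=\sum_{a\in W}\bigl(h_a(x)-|\beta|^rh_a(x+r\theta)\bigr)-\langle x,Z(v)\rangle .
\]
The sum on the right does not depend on $v$. For $x\in J_0$, the left side is nonnegative and vanishes for some $v$ by Lemma \ref{lem:assignment}. So $v$ is optimal at $x$ exactly when it maximizes $\langle x,Z(v)\rangle$ among the assignments of length $r$.

There are finitely many such assignments. Moreover, if $Z\ne Z'$, then $\langle x,Z\rangle=\langle x,Z'\rangle$ holds at only two points of $\T$. Cutting $J_0$ at these points gives arcs on each of which one assignment is a maximizer throughout.
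\end{proof}

\subsection{Guided paths}
We fix $\mathcal P$ and one such assignment for each of its arcs.

\begin{defn}
The \emph{guided path} of $(x,a)\in J\times W$ is the infinite path constructed as follows. Take the assignment of the arc containing $x$, follow its path $v_a$, and repeat from $(x+r(x)\theta,\pi(a))$. A path is \emph{eventually guided} if it is a finite path followed by a guided path.
\end{defn}

By Lemma \ref{lem:continuation}, the guided path of $(x,a)$ is optimal at $x$.

\begin{prop}\label{prop:guided}
Let $b\in V$. For every $x\in\T$, some eventually guided path from $b$ is optimal at $x$. Every extreme point of the convex hull of $F_b$ is the value of an eventually guided path from $b$.
\end{prop}

\begin{proof}
Let $m\ge n_0$ be the least integer with $x+m\theta\in J$. It is bounded independently of $x$. Follow a path of length $m-n_0$ from $b$ that is optimal at $x$. Then follow the funnel to a vertex $a\in W$, and then the guided path of $(x+m\theta,a)$. The result is optimal at $x$.

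Let $z$ be an extreme point. By Straszewicz's theorem, $z$ is a limit of exposed points $z_k$, that is, of points which are the only maximizer in some direction. Each $z_k$ is the value of a path $\omega_k$ of the form just constructed. After passing to a subsequence, these paths have a common prefix of length $m$, followed by the guided paths of points $(y_k,a)$. We may also assume that $y_k\to y$ in $\T$ and that $\omega_k$ converges to a path $\omega$. Then $z=z(\omega)$.

For all large $n$, the point $y+n\theta$ is not an endpoint of an arc of $\mathcal P$. Take such an $n$ with $y+n\theta\in J$. For large $k$, the point $y_k+n\theta$ lies in the same arc of $\mathcal P$. Hence at time $m+n$ the path $\omega_k$ is at a vertex of $W$ and follows the assignment of that arc. The same is then true of $\omega$. So $\omega$ is eventually guided.
\end{proof}

\section{Linear relations between values of power series}\label{sec:relations}

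From now on $\beta$ is algebraic. Let $K\subset\C$ be a number field that contains $\beta$ and is stable under complex conjugation. Put
\[
x_j=(\beta^{q_j},\beta^{q_j'})\in K^2,\qquad \xi_j=(x_j,\overline{x_j})\in K^4 .
\]
The coordinates of $\xi_j$ have modulus between $|\beta|^{2q_j}$ and $|\beta|^{q_j}$, and height at most $2q_j\hgt(\beta)$. The index $j$ may be restricted to any infinite set. In this section $X=(X_1,X_2,X_3,X_4)$.

\begin{defn}
A sequence $(a_j)$ in $K$ is \emph{moderate} if $\hgt(a_j)=O(q_j)$. A sequence $(a_j)$ in $\C$ is \emph{negligible} if $a_j=O(\exp(-tq_j))$ for every $t>0$.
\end{defn}

Sums, products, quotients and complex conjugates of moderate sequences are moderate. By \eqref{eq:liouville}, the product of a moderate and a negligible sequence is negligible. For the same reason, a sequence that is both moderate and negligible is eventually zero.

\subsection{Two lemmas on power series}

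\begin{lem}\label{lem:lower}
Let $D\in K[[X]]$ be nonzero and convergent near the origin. Then there is $C>0$ such that $|D(\xi_j)|\ge\exp(-Cq_j)$ for all large $j$.
\end{lem}

\begin{proof}
We first check that, for $\nu\in\Z^4\setminus\{0\}$, the monomial $\xi_j^\nu$ takes each value only finitely often. The numbers $\beta$ and $\bar\beta$ are multiplicatively independent, because $|\beta|\neq1$ and $\theta\notin\Q$. If $\xi_j^\nu$ is constant along an infinite set of indices, then $\nu_1q_j+\nu_2q_j'$ equals a fixed integer $N$ on that set. Letting $j\to\infty$ gives $\|N\theta\|=0$, so $N=0$. As $q_j$ and $q_j'$ are coprime and tend to infinity, $\nu_1=\nu_2=0$. In the same way $\nu_3=\nu_4=0$.

Let $\ell$ be the total degree of some nonzero term of $D$, and let $D^*$ be the sum of the nonzero terms of total degree at most $2\ell$. The terms of $D^*(\xi_j)$ lie in a fixed finitely generated group and have height $O(q_j)$. If a subsum vanished for infinitely many $j$, then so would a fixed minimal one. By Theorem \ref{thm:evertse}(i), the ratio of two distinct monomials would take some value infinitely often, which we have excluded.

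Thus Theorem \ref{thm:evertse}(ii) applies for large $j$. With $\varepsilon$ small, it gives $|D^*(\xi_j)|\ge c|\beta|^{(2\ell+1/2)q_j}$ for some $c>0$. Since $D(\xi_j)-D^*(\xi_j)=O(|\beta|^{(2\ell+1)q_j})$, the lemma follows.
\end{proof}

Let $\A$ be the ring of series in $\Z[[X]]$ that converge on the open unit polydisc. The next proof is a classical argument of Fatou \cite{Fa}.

\begin{lem}\label{lem:fatou}
The field $\Q(X)$ is algebraically closed in the field of fractions of $\A$.
\end{lem}

\begin{proof}
Let $\psi=f/g$, with $f,g\in\A$, be algebraic over $\Q(X)$. After multiplying by a nonzero polynomial, we may assume that $\psi$ is integral over $\Z[X]$. The ring $\Z[[X]]$ is integrally closed, so $\psi\in\Z[[X]]$.

The meromorphic function $f/g$ satisfies a monic equation with polynomial coefficients. It is therefore bounded on the polydisc away from the zeros of $g$, and it extends to a bounded holomorphic function. The Taylor series of this function is $\psi$. By Parseval's identity the coefficients of $\psi$ are square summable. They are integers, so $\psi$ is a polynomial.
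\end{proof}

\subsection{Relations with moderate coefficients}
The following proof builds an auxiliary function modulo the ideal of a sequence of points. This device belongs to Mahler's method; see in particular Adamczewski and Faverjon \cite{AF}. The comparison of consecutive values of a Hilbert function comes from the Siegel--Shidlovskii method. Points such as $x_j$ were used for Hecke--Mahler series by Loxton and van der Poorten \cite{LvdP}. Here the series need not satisfy any functional equation.

\begin{prop}\label{prop:relations}
Let $g_1,\ldots,g_r\in\A$ be linearly independent over $\Q(X)$. Let $y_j=(y_{j,1},\ldots,y_{j,r})\in K^r$ have moderate coordinates. If $\sum_iy_{j,i}g_i(\xi_j)$ is negligible, then $y_j=0$ for all large $j$.
\end{prop}

\begin{proof}
Suppose that $y_j\neq0$ for infinitely many $j$. Divide $y_j$ by a coordinate of largest modulus, pass to a subsequence and renumber the $g_i$. The hypotheses are preserved, and now $y_{j,1}=1$ and $|y_{j,i}|\le1$ for all $i$. Fix a non-principal ultrafilter on the remaining indices. The words ``almost all $j$'' refer to it.
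\smallbreak

\emph{Step 1: a graded ring.} Let $Y=(Y_1,\ldots,Y_r)$ and grade $K[X,Y]$ by the degree in $Y$. Let $\p$ be the span of the homogeneous polynomials that vanish at $(\xi_j,y_j)$ for almost all $j$. It is a homogeneous prime ideal that does not contain $Y_1$. By Lemma \ref{lem:lower}, $\p\cap K[X]=0$. Hence
\[
R=K(X)[Y]/\p K(X)[Y]=\bigoplus_{n\ge0}R_n
\]
is a graded domain over $K(X)$, and an element of $K[X,Y]$ vanishes in $R$ exactly when it lies in $\p$. The dimension $\rho(n)$ of $R_n$ is positive, and it is a polynomial in $n$ for large $n$. So $\rho(n-1)/\rho(n)\to1$.

Choose an integer $L$ such that
\begin{equation}\label{eq:L}
L\log(1/|\beta|)>8[K:\Q]\hgt(\beta).
\end{equation}
Then fix $n\geq1$ such that $\rho=\rho(n)$ and $k=\rho(n)-\rho(n-1)$ satisfy $kL^4<\rho$.
\smallbreak

\emph{Step 2: elimination.} By Lemma \ref{lem:fatou}, the extension $\Q(X,g_1,\ldots,g_r)/\Q(X)$ is regular, that is, linearly disjoint from the algebraic closure of $\Q(X)$ (see \cite[Chapter VIII, \S4]{La}). It follows that $\Omega=K(X,g_1,\ldots,g_r)$ is regular over $K(X)$ and that the $g_i$ remain linearly independent over $K(X)$. Therefore $R\otimes_{K(X)}\Omega$ is a domain, in which
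\[
\Phi=g_1Y_1+\dots+g_rY_r
\]
is nonzero. Multiplication by $\Phi$ from $R_{n-1}\otimes\Omega$ to $R_n\otimes\Omega$ is thus injective, and its cokernel has dimension $k$.

Choose monomials $M_1,\ldots,M_\rho$ in $Y$ that form a basis of $R_n$, numbered so that the first $k$ form a basis of the cokernel. Put $\Lambda=K[X,g_1,\ldots,g_r]$. After clearing denominators we find $D\in\Lambda\setminus\{0\}$ and $B_{il}\in\Lambda$ with
\[
DM_i-\sum_{l=1}^kB_{il}M_l\ \in\ \Phi\Lambda[Y]+\p\Lambda[Y]\qquad(1\le i\le\rho).
\]
These relations involve finitely many elements of $\p$, and the elements of $\Lambda$ are holomorphic near the origin. Evaluating at $(\xi_j,y_j)$ gives, for almost all $j$,
\begin{equation}\label{eq:elimination}
D(\xi_j)M_i(y_j)=\sum_{l=1}^kB_{il}(\xi_j)M_l(y_j)+O\bigl(|\Phi(\xi_j,y_j)|\bigr).
\end{equation}
The error term is negligible by hypothesis.
\smallbreak

\emph{Step 3: the auxiliary function.} Let $N\ge1$. There are polynomials $A_1,\ldots,A_\rho\in K[X]$, not all zero and of degree less than $N$ in each variable, such that none of the $k$ series $\sum_iA_iB_{il}$ has a term of total degree less than $LN$. Indeed, this imposes at most $k(LN)^4<\rho N^4$ linear conditions on $\rho N^4$ unknowns. Put
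\[
a_j=\sum_{i=1}^\rho A_i(\xi_j)M_i(y_j)\in K .
\]
Since $\sum_iA_iM_i$ is nonzero in $R_n$, we have $a_j\ne0$ for almost all $j$. By \eqref{eq:elimination},
\[
D(\xi_j)a_j=O\bigl(|\beta|^{LNq_j}\bigr)
\]
for almost all $j$. On the other hand, Lemma \ref{lem:lower} and \eqref{eq:height} give
\[
|D(\xi_j)|\ge\exp(-C_1q_j),\qquad \hgt(a_j)\le\bigl(8N\hgt(\beta)+C_2\bigr)q_j+O(1)
\]
for large $j$. The implied constants may depend on $N$, but $C_1$ and $C_2$ do not. We apply \eqref{eq:liouville} to $a_j$, divide by $q_j$ and let $j\to\infty$. This yields
\[
LN\log(1/|\beta|)\le C_1+[K:\Q]\bigl(8N\hgt(\beta)+C_2\bigr).
\]
For large $N$ this contradicts \eqref{eq:L}.
\end{proof}

\section{Proof of the main Theorem}\label{sec:main}

Theorems \ref{thm:A} and \ref{thm:B} follow from the next statement, which allows some of the sets $F_c$ to be points.

\begin{thm}\label{thm:periodic}
Assume that the system is algebraic, and let $a\in V$.
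\begin{enumerate}[label=(\roman*)]
\item If $\tau\neq0$ and $\max\{\Re(\tau z):z\in F_a\}$ are algebraic, then the maximum is attained at the value of an eventually periodic path from $a$.
\item Every algebraic extreme point of the convex hull of $F_a$ is the value of an eventually periodic path from $a$.
\end{enumerate}
\end{thm}

\subsection{Series associated with a sequence of blocks}
Fix $m\geq1$ and a map $\kappa\colon\{1,\ldots,m\}\to\{1,2\}$. For a sequence $s=s_0s_1\ldots$ in $\{1,\ldots,m\}$, define
\[
\mu_n=X_{\kappa(s_0)}\cdots X_{\kappa(s_{n-1})},\qquad
G_i^s=\sum_{n:\,s_n=i}\mu_n\in\Z[[X_1,X_2]]\quad(1\le i\le m).
\]
The monomial $\mu_n$ has degree $n$, so these series converge on the open unit bidisc.

\begin{lem}\label{lem:periodic}
Consider finitely many relations $\sum_iB_iG_i^s=B_0$, with coefficients $B_0,\ldots,B_m\in\Z[X_1,X_2]$. There are $n<n'$ with $s_n=s_{n'}$ such that all these relations remain true when $s$ is replaced by
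\[
\tilde s=s_0\ldots s_{n-1}(s_n\ldots s_{n'-1})^\infty .
\]
\end{lem}

\begin{proof}
Let $d$ bound the total degrees of all the coefficients. For one of the relations, put $T_n=\sum_{k\ge n}B_{s_k}\mu_k/\mu_n$, which is a power series. The relation says that
\[
\mu_nT_n=B_0-\sum_{k<n}B_{s_k}\mu_k .
\]
The right side has degree at most $n+d$, so $T_n$ is a polynomial of degree at most $d$. The summands of $T_n$ with $k>n+d$ contain only terms of degree larger than $d$. Hence $T_n$ is determined by the word $s_n\ldots s_{n+d}$.

Choose $n<n'$ for which these words coincide. Then $T_n=T_{n'}$ for each of the relations, that is,
\[
T_n=\sum_{n\le k<n'}B_{s_k}\mu_k/\mu_n+(\mu_{n'}/\mu_n)T_n .
\]
Iterating this identity shows that $T_n$ is unchanged when $s$ is replaced by $\tilde s$. The first $n$ terms of the relation are unchanged as well.
\end{proof}

\subsection{Values of guided paths}

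\begin{prop}\label{prop:values}
Assume that the system is algebraic. Let $z$ be the value of an eventually guided path from $a$, and suppose that $\Re(\tau z)$ is algebraic for some algebraic $\tau\ne0$. Then some eventually periodic path from $a$ has a value $\tilde z$ with $\Re(\tau\tilde z)=\Re(\tau z)$. If $z$ is algebraic, one can take $\tilde z=z$.
\end{prop}

\begin{proof}
Enlarge $K$, keeping it stable under conjugation, so that it contains the digits, $\tau$ and $\Re(\tau z)$. If $z$ is algebraic, we also require $z\in K$. Let $\omega$ be the given path.
\smallbreak

\emph{Step 1: cutting the path into blocks.} For large $j$, choose a half-open arc $J_j\subset J$ of length $\|q_{j-1}\theta\|$. For $(x,c)\in J_j\times W$, we call \emph{block} the part of the guided path of $(x,c)$ that precedes the first return of $x$ to $J_j$. It has length $q_j$ or $q_j'$. It is determined by $c$, by this length, and by the itinerary of $x$ through the arcs of $\mathcal P$ and the complement of $J$.

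By Section \ref{sec:returns}, each endpoint of an arc of $\mathcal P$ is reached from exactly one point of $J_j$ before that point returns. Thus $J_j$ splits into at most $2\#\mathcal P+2$ arcs on which the return time and the itinerary are constant. So there are at most $m=\#W(2\#\mathcal P+2)$ blocks, and $m$ does not depend on $j$. List them as $b_{j,1},\ldots,b_{j,m}$, with repetitions if necessary. We can write
\[
\omega=b_{j,0}\,b_{j,s^{(j)}_0}\,b_{j,s^{(j)}_1}\ldots,
\]
where $b_{j,0}$ is a finite path of length $O(q_j)$ and $s^{(j)}$ is a sequence in $\{1,\ldots,m\}$.

Put $\kappa(i)=1$ if $b_{j,i}$ has length $q_j$, and $\kappa(i)=2$ otherwise. After passing to a subsequence, $\kappa$ does not depend on $j$, and $s^{(j)}$ converges coordinatewise to a sequence $s$. Define
\[
P_{j,0}=z(b_{j,0}),\qquad P_{j,i}=\beta^{|b_{j,0}|}z(b_{j,i})\quad(1\le i\le m).
\]
These sequences are bounded and moderate, and $z=P_{j,0}+\sum_iP_{j,i}G_i^{s^{(j)}}(x_j)$. For each $n$, the sequences $s^{(j)}$ and $s$ have the same first $n$ terms when $j$ is large. Replacing $s^{(j)}$ by $s$ then changes the sum by $O(|\beta|^{nq_j})$. Hence
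\begin{equation}\label{eq:blocks}
z-P_{j,0}-\sum_{i=1}^mP_{j,i}G_i^s(x_j)\quad\text{is negligible.}
\end{equation}
\smallbreak

\emph{Step 2: a periodic path.} Renumber the blocks so that $1,G_1^s,\ldots,G_r^s$ is a basis of the span of $1,G_1^s,\ldots,G_m^s$ over $\Q(X_1,X_2)$. Here $r$ may be zero. There are $E\ne0$ and $E_{il}$ in $\Z[X_1,X_2]$ such that
\begin{equation}\label{eq:basis}
EG_i^s=E_{i0}+\sum_{l=1}^rE_{il}G_l^s\qquad(1\le i\le m).
\end{equation}
Let $n$, $n'$ and $\tilde s$ be given by Lemma \ref{lem:periodic} for these relations. For large $j$, the sequences $s^{(j)}$ and $s$ agree up to the index $n'$. Since $s_n=s_{n'}$, the blocks indexed by $s_n,\ldots,s_{n'-1}$ then form a closed path. So $b_{j,0}b_{j,\tilde s_0}b_{j,\tilde s_1}\ldots$ is an eventually periodic path from $a$. Let $z_j$ be its value.

By Lemma \ref{lem:lower}, $E(x_j)\ne0$ for large $j$. Define the moderate sequences
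\[
U_{j,0}=P_{j,0}+\sum_{i=1}^mP_{j,i}\frac{E_{i0}(x_j)}{E(x_j)},\qquad
U_{j,l}=\sum_{i=1}^mP_{j,i}\frac{E_{il}(x_j)}{E(x_j)}\quad(1\le l\le r).
\]
The relations \eqref{eq:basis} hold for both $s$ and $\tilde s$. Together with \eqref{eq:blocks} they give
\begin{equation}\label{eq:two}
z=U_{j,0}+\sum_{l=1}^rU_{j,l}G_l^s(x_j)+\eta_j,\qquad
z_j=U_{j,0}+\sum_{l=1}^rU_{j,l}G_l^{\tilde s}(x_j),
\end{equation}
where $(\eta_j)$ is negligible.
\smallbreak

\emph{Step 3: comparing the two paths.} The $2r+1$ series
\begin{equation}\label{eq:series}
1,\qquad G_l^s(X_1,X_2),\qquad G_l^s(X_3,X_4)\qquad(1\le l\le r)
\end{equation}
belong to $\A$ and are linearly independent over $\Q(X)$. Indeed, $1,G_1^s,\ldots,G_r^s$ generate a free module over $\Q[X_1,X_2]$. The tensor product over $\Q$ of this module with its copy in $X_3,X_4$ is free over $\Q[X]$, and it embeds in $\Q[[X]]$. The series \eqref{eq:series} are part of its natural basis.

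Multiply the first identity in \eqref{eq:two} by $\tau$ and add its complex conjugate. We find that
\[
\bigl(\tau U_{j,0}+\overline{\tau U_{j,0}}-2\Re(\tau z)\bigr)
+\sum_{l=1}^r\tau U_{j,l}\,G_l^s(x_j)
+\sum_{l=1}^r\overline{\tau U_{j,l}}\,G_l^s(\overline{x_j})
\]
is negligible. This is a linear form with moderate coefficients in the values of the series \eqref{eq:series} at $\xi_j$. By Proposition \ref{prop:relations}, $U_{j,l}=0$ for $1\le l\le r$ and all large $j$.

Now \eqref{eq:two} shows that $z_j=U_{j,0}$ is moderate and that $z-z_j$ is negligible. The sequence $\Re(\tau z)-\Re(\tau z_j)$ is then both moderate and negligible, so it is eventually zero. If $z\in K$, the same applies to $z-z_j$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:periodic} and \ref{thm:A}}
Write $\tau=|\tau|\exp(2\pi ix)$. By Proposition \ref{prop:guided}, the maximum of $\Re(\tau z)=|\tau|\langle x,z\rangle$ on $F_a$ is attained by an eventually guided path. Proposition \ref{prop:values} then gives part (i) of Theorem \ref{thm:periodic}. An algebraic extreme point is also the value of an eventually guided path, and its real part is algebraic. Proposition \ref{prop:values} with $\tau=1$ gives part (ii).

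In both cases the eventually periodic path is optimal in some direction, since every extreme point lies on a supporting line. By Lemma \ref{lem:aperiodic}, some $F_c$ is then a single point. This proves Theorem \ref{thm:A}. \qed

\subsection{Proof of Theorem \ref{thm:B}}
Call a vertex $c$ \emph{trivial} if $F_c$ is a point. Every successor of a trivial vertex is trivial. For each vertex $c$, compute the value $p_c$ of some eventually periodic path from $c$. Then $c$ is trivial if and only if $p_b=d_e+\beta p_{b'}$ for every edge $e$, from $b$ to $b'$, that can be reached from $c$. So the trivial vertices can be computed.

Let $h$ be the maximum \eqref{eq:max}, and put $C=2|\tau|\max_e|d_e|/(1-|\beta|)$. For a path $w$ of length $n$ from $a$ to $c$, define
\[
m(w)=\Re\bigl(\tau(z(w)+\beta^np_c)\bigr),\qquad
\varepsilon(w)=\begin{cases}0&\text{if $c$ is trivial,}\\ C|\beta|^n&\text{otherwise.}\end{cases}
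\]
Let $h_n^-$ and $h_n^+$ be the maxima of $m(w)$ and of $m(w)+\varepsilon(w)$ over all paths of length $n$ from $a$. These are computable algebraic numbers. They satisfy $h_n^-\le h\le h_n^+$, and both tend to $h$. The algorithm computes them for $n=1,2,\ldots$ and stops when $h_n^->y$, or $h_n^+<y$, or $h_n^-=h_n^+=y$. Its answer is then correct, and it clearly stops if $h\ne y$.

Suppose that $h=y$. We claim that every infinite path attaining $h$ visits a trivial vertex. If not, consider the subgraph formed by all infinite paths that avoid the trivial vertices. Its maximum from $a$ is also $y$. By Theorem \ref{thm:periodic}(i), this maximum is attained by an eventually periodic path of the subgraph. That path is optimal in $\G$ and avoids the trivial vertices of $\G$, which contradicts Lemma \ref{lem:aperiodic}.

The claim gives $h_n^-=y$ for all large $n$. If $h_n^+>y$, then some path $w$ of length $n$ avoids the trivial vertices and satisfies $m(w)>y-C|\beta|^n$. If this happened for infinitely many $n$, a limit of such paths would contradict the claim. So $h_n^+=y$ for all large $n$, and the algorithm stops. \qed

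\section{Cubic Rauzy fractals and Hofstadter's function}\label{sec:example}

We now prove Theorem \ref{thm:C}.

\subsection{Cubic Pisot substitutions}
Let $\sigma$ be a substitution as in the theorem, with $\sigma(u)=u$. Write $[w]\in\Z^3$ for the vector of letter counts of a word $w$, and let $M$ be the matrix with $[\sigma(w)]=M[w]$. Its eigenvalues are $\lambda>1$, $\beta$ and $\bar\beta$, where $0<|\beta|<1$.

The Galois group of the characteristic polynomial is transitive and contains the transposition given by complex conjugation. So it is the full symmetric group. An equality $\beta^n=\bar\beta^n$ with $n\geq1$ would therefore imply $\lambda^n=\bar\beta^n$, which is impossible. Hence the angle $\theta$ of $\beta$ is irrational.

Fix a letter $b$. The linear form $\varphi(v)=v_b-f_b\sum_cv_c$ is nonzero and has real algebraic coefficients. It vanishes on the frequency vector $f$, which is an eigenvector for $\lambda$. Thus $\varphi=\ell+\bar\ell$ for a linear form $\ell$ with algebraic coefficients and $\ell M=\beta\ell$. Setting $\gamma(w)=\ell([w])$, we have
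\[
\gamma(\sigma(w))=\beta\gamma(w),\qquad \Delta_b(N)=2\Re\gamma(u_0\ldots u_{N-1}).
\]
Moreover, $f_b$ is irrational. Otherwise $\varphi$ would have rational coefficients and would vanish on the three Galois conjugates of $f$, which form a basis of $\C^3$.

Let $\G$ be the graph whose vertices are the letters, with an edge from $c$ to $c'$ of digit $\gamma(p)$ for each factorization $\sigma(c')=pcs$. It is strongly connected because $\sigma$ is primitive. By the decomposition of Dumont and Thomas \cite{DT}, the proper prefixes of $\sigma^n(u_0)$ are exactly the words
\[
\sigma^{n-1}(p_{n-1})\ldots\sigma(p_1)p_0,\qquad\text{where }\sigma(c_{k+1})=p_kc_ks_k\text{ and }c_n=u_0 .
\]
So the values of $\gamma$ on the prefixes of $u$ are the values of the finite paths that end at $u_0$. Such a path can be continued by a loop of digit $0$, since $\sigma(u_0)$ begins with $u_0$. Also, every finite path can be continued to $u_0$. It follows that
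\[
\overline{\{\gamma(u_0\ldots u_{N-1}):N\ge0\}}=\bigcup_cF_c ,
\]
where the bar denotes closure. This set is the Rauzy fractal of $\sigma$.

Each $F_c$ contains a similar copy of every other one. If one of them were a point, the Rauzy fractal would be finite. Then $\Delta_b(N)=\Delta_b(N')$ for some $N\ne N'$, and $f_b$ would be rational. So Theorem \ref{thm:A} applies. The numbers $\sup_N\Delta_b(N)$ and $-\inf_N\Delta_b(N)$ have the form \eqref{eq:max} for suitable vertices, with $\tau=2$ and $\tau=-2$ respectively. They are therefore transcendental.

\subsection{Hofstadter's function}
Consider the primitive substitution
\[
\sigma(1)=2,\qquad\sigma(2)=3,\qquad\sigma(3)=31,
\]
with fixed point $u=312331312\ldots$ and characteristic polynomial $X^3-X^2-1$. It satisfies the hypotheses of Theorem \ref{thm:C}. Let $g(n)$ be the number of letters different from $1$ among the first $n$ letters of $u$. We recall why $g=H$; see \cite{LLS} for this correspondence.

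In $u=\sigma(u_0)\sigma(u_1)\ldots$, the letters different from $1$ are exactly the first letters of the words $\sigma(u_i)$. So $g(n)$ of these words begin within the first $n$ letters. The word $\sigma(u_i)$ begins with $3$ exactly when $u_i\ne1$. Hence the first $n$ letters of $u$ contain $g(g(n))$ letters $3$.

Each letter $1$ is the second letter of a word $\sigma(3)$. So the letters $1$ among the first $n$ letters correspond to the letters $3$ among the first $g(n-1)$. This gives $n-g(n)=g(g(g(n-1)))$ for $n\ge1$, and thus $g=H$.

Dividing this recursion by $n$ and letting $n\to\infty$ shows that $1-f_1=\alpha$. Therefore $H(n)-\alpha n=-\Delta_1(n)$, which completes the proof of Theorem \ref{thm:C}. \qed

\end{document}
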